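# Ordering and divergence of kink distances: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauthier, Rademacher and Ulbrich showed that the distances between weakly interacting excitation kinks become ordered, diverge, and have bounded differences. Their proof uses a polar blow-up, normal hyperbolicity and strong stable foliations. We give a two-step proof that uses only calculus and yields the sharper law $\delta_j(t)=\log(t/j)+o(1)$. We also correct a side assertion about the minimal distance and prove the global attraction that they conjectured. A supplement derives the same law directly for the parabolic equation, without an invariant manifold reduction or the theory of terraces.

## 1. Previous results and what is new

For $n+1$ well-separated kinks of $u_t=u_{xx}+f(u)$, with $f$ periodic and excitable, Pauthier, Rademacher and Ulbrich [PRU, §3.2] derive, following Ei [E], a system for the rescaled distances:

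$$
\delta_j'=e^{-\delta_j}-e^{-\delta_{j-1}}+r_j,\qquad |r_j|\le Ke^{-(1+\varepsilon)\delta_{\min}},\qquad 1\le j\le n. \tag{1}
$$

Here $\delta_0=+\infty$, $\delta_{\min}=\min_j\delta_j$, and $K,\varepsilon>0$. They write $r_j=g_je^{-(1+\varepsilon)\delta_{\min}}$ with $g_j$ bounded.

Their main theorem [PRU, Theorem 18, which incorporates Theorem 14 and Proposition 17] states that, if $\delta_{\min}(0)$ is large, then

$$
\delta_1>\dots>\delta_n\ \text{ for all large }t,\qquad \delta_j\to\infty,\qquad \delta_j-\delta_k=O(1). \tag{2}
$$

Their proof treats $r=0$ first. It then blows up the equilibrium at infinite distance to a sphere, and establishes positivity of a cubic form and repulsion from the boundary of the positive part of that sphere. Finally, it transfers the conclusions to $r\ne0$ by persistence of normally hyperbolic manifolds and their strong stable foliations. I know of no other proof. Logarithmic laws for a different system, with symmetric two-sided interaction, appear in [MZ, CZ, CMY].

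We allow $r=r(t,\delta)$ to be any continuous function on $[0,\infty)\times\{\delta_{\min}>\delta_*\}$ that satisfies the bound in (1). The constant $\delta_*\ge0$ marks the range of validity of the system. Put $B=4Ke^{(1+\varepsilon)n}$.

**Theorem 1.** *Let $\delta$ be a maximal solution of (1). Suppose that $D=\delta_{\min}(0)$ satisfies $D>\delta_*+n$ and $Be^{-\varepsilon D}\le1$. Then $\delta$ exists for all $t\ge0$, and*

$$
\delta_j(t)=\log(t/j)+o(1)\qquad(t\to\infty). \tag{3}
$$

*Moreover, for every $\theta\in[Be^{-\varepsilon D},1]$,*

$$
\delta_{\min}(t)\ge\log\left(e^D+\theta t/4\right)-n\theta\qquad(t\ge0). \tag{4}
$$

*For $r=0$, considered on all of $\mathbb R^n$, global existence and (3) hold for every initial value.*

By (3), $\delta_j\to\infty$ and $\delta_j-\delta_k\to\log(k/j)$. This gives all of (2).

Theorem 18 of [PRU] also asserts that $\delta_{\min}(t)\ge\delta_{\min}(0)$ for all $t\ge0$. **Under hypothesis (1), that assertion is false.** Section 3 gives a counterexample. It also shows that the inequality always holds up to an exponentially small error, and holds exactly unless the two smallest initial distances are exponentially close.

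The new contributions are the proof in Section 2, the statements (3) and (4), and the results of Sections 3 and 4. Section 2 is complete in itself. Its two devices are old. Tilting a minimum is a standard way to make a maximum principle strict. The substitution in Step 2 is a discrete Hopf–Cole transformation, used by Newell [N] for a car-following model.

## 2. Proof of Theorem 1

**Step 1: a tilted minimum increases.** Put

$$m(t)=\min_{1\le j\le n}\big(\delta_j(t)+j\theta\big).$$

Then $m(0)>D$ and $\delta_{\min}\ge m-n\theta$. Consider a time at which $m\ge D$, and any index $j$ attaining the minimum. We have $\delta_j\le m$ and $\delta_{j-1}\ge\delta_j+\theta$. Hence

$$
\delta_j'\ \ge\ (1-e^{-\theta})e^{-m}-Ke^{-(1+\varepsilon)(m-n)}
\ \ge\ \Big(\frac\theta2-\frac B4e^{-\varepsilon D}\Big)e^{-m}\ \ge\ \frac\theta4e^{-m}.
$$

The right derivative of $m$ is the least of these $\delta_j'$. So the right derivative of $e^m$ is at least $\theta/4$ as long as $m\ge D$. Therefore $m$ never returns to $D$, and $e^{m(t)}\ge e^D+\theta t/4$. This gives (4).

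In particular, the solution stays in $\{\delta_{\min}\ge D-n\}$, where the right side of (1) is defined and bounded, so it is global. By (4), $r_j=O((1+t)^{-1-\varepsilon})$. Thus each $r_j$ is integrable in time.

**Step 2: the partial sums linearize the system.** Put

$$y_0=1,\qquad y_j=e^{\delta_1+\dots+\delta_j},\qquad R_j=r_1+\dots+r_j.$$

The first $j$ equations of (1) add up to $y_j'/y_j=e^{-\delta_j}+R_j$, that is,

$$y_j'=y_{j-1}+R_jy_j.$$

The integrating factor $\lambda_j(t)=\exp\int_t^\infty R_j$ tends to $1$, and $(\lambda_jy_j)'=\lambda_jy_{j-1}$. Integrating successively, starting from $y_0=1$, gives $y_j\sim t^j/j!$. Hence

$$e^{\delta_j}=y_j/y_{j-1}\sim t/j,$$

which is (3).

If $r=0$, Step 1 is unnecessary. For any initial value, $y_j$ is a polynomial with positive coefficients and leading term $t^j/j!$. ∎

## 3. Two complements

### The minimal distance

**Counterexample.** Let $n\ge2$ and $r_2=-Ke^{-(1+\varepsilon)\delta_2}$, and let the other $r_j$ vanish. This remainder is smooth and autonomous, and it satisfies the bound in (1). If all initial distances equal $D$, then $\delta_2'(0)<0$. Thus $\delta_{\min}(t)<\delta_{\min}(0)$ for small $t>0$, however large $D$ is.

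This does not decide the inequality for the particular remainder produced by the parabolic equation. It shows that smoothness and the bound in (1), which are the properties used in [PRU], do not imply it. They do imply the following.

**Proposition 2.** *Under the hypotheses of Theorem 1, put $\theta=Be^{-\varepsilon D}$ and $t_0=4e^{n+D}$.*

1. *We have $\delta_{\min}(t)\ge D-n\theta$ for all $t\ge0$, and $\delta_{\min}(t)\ge D$ for $t\ge t_0$.*
2. *We have $\delta_{\min}(t)\ge D$ for all $t\ge0$ if $r=0$, or if all but one of the initial distances are at least $D+C_n\theta$, where $C_n=(n+2)\exp(4e^{2n})$.*

*Proof.* Part 1 follows from (4) and the convexity bound $e^{n\theta}\le1+\theta e^n$. If $r=0$, let $K\to0$ in part 1.

In the remaining case, let $k$ be the index with $\delta_k(0)=D$. It suffices to consider $t\le t_0$. By part 1,

$$x_j:=\delta_j-D+(n+1)\theta\ge\theta,\qquad |r_j|\le\theta e^{-D}/4.$$

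Consequently,

$$x_j'\ge e^{-\delta_j}-e^{-(D-n\theta)}-\tfrac\theta4e^{-D}\ge-e^{n-D}(x_j-\theta)-\tfrac\theta4e^{-D}\ge-e^{n-D}x_j.$$

For $j\ne k$ this gives $x_j\ge x_j(0)\exp(-4e^{2n})\ge(n+2)\theta$, so $\delta_j\ge D+\theta$. Whenever $\delta_k=D$, we therefore have $\delta_k'\ge(1-e^{-\theta}-\theta/4)e^{-D}>0$. So $\delta_k$ cannot fall below $D$. ∎

In [PRU], the assertion about $\delta_{\min}$ serves to keep solutions in the range where (1) is valid. Theorem 1 does this for every admissible remainder. Indeed, Step 1 shows that the region $\{\min_j(\delta_j+j\theta)>D\}$ is forward invariant.

### The flow on the sphere

For $r=0$, the variables $\zeta_j=e^{-\delta_j}$ satisfy $\zeta'=F(\zeta)$, where $F_j(\zeta)=\zeta_j(\zeta_{j-1}-\zeta_j)$. The blown-up system of [PRU] is the equation for $\Psi=\zeta/|\zeta|$ in the time $\tau=\int_0^t|\zeta|$:

$$d\Psi/d\tau=F(\Psi)-\langle F(\Psi),\Psi\rangle\Psi.$$

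Let $\mathbf v=(1,\dots,n)$. In [PRU, Theorem 20 and Appendix B], the equilibrium $E=\mathbf v/|\mathbf v|$ is shown to be locally exponentially stable. Global attraction is conjectured in their §3.2.5.

**Corollary 3.** *The equilibrium $E$ attracts every point of the unit sphere with positive coordinates. Its eigenvalues on the sphere are $-j/|\mathbf v|$, $2\le j\le n$.*

*Proof.* By (3), $t\zeta(t)\to\mathbf v$. Hence $\tau\to\infty$ and $\Psi\to E$.

We have $F(E)=-E/|\mathbf v|$. The Jacobian $F'(E)$ is triangular, with diagonal entries $-(j+1)/|\mathbf v|$. By homogeneity, $E$ is its eigenvector for $j=1$. The linearization on the sphere is the map induced by $F'(E)+|\mathbf v|^{-1}\mathrm{Id}$ on $\mathbb R^n/\mathbb RE$, which has the stated eigenvalues. ∎

The values listed in [PRU] are these eigenvalues multiplied by $|\mathbf v|^3$, the normalization used in their Appendix B.

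## 4. Supplement: the parabolic equation itself

Like the theorem it replaces, Theorem 1 concerns system (1). We now prove ordering and divergence for

$$u_t=u_{xx}+f(u) \tag{5}$$

without assuming any reduction to (1).

Let $f$ be smooth and $2\pi$-periodic, with $f(0)=0>f'(0)$. Assume that $f<0$ on $(0,\alpha)$, that $f>0$ on $(\alpha,2\pi)$, and that $\int_0^{2\pi}f>0$. This includes the nonlinearity of [PRU].

Besides the comparison principle and interior parabolic estimates, we use one classical result about a *single* front.

**Fife–McLeod theorem [FM].** *There are $c>0$ and a profile $\varphi$ with*

$$\varphi''+c\varphi'+f(\varphi)=0,\quad \varphi'<0,\quad \varphi(-\infty)=2\pi,\quad\varphi(0)=\pi,\quad\varphi(+\infty)=0.$$

*If a solution of (5) has a continuous initial value in $[0,2\pi]$ with the same limits as $\varphi$, then its difference from some translate of $\varphi(x-ct)$ tends to zero uniformly.*

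Let $\mu>0$ and $-\nu<0$ be the roots of $s^2+cs+f'(0)=0$, so that $\nu=\mu+c$. Since $\varphi$ connects two hyperbolic saddles, there are $a,b>0$ such that

$$
\varphi=2\pi-ae^{\mu z}+O(e^{2\mu z})\quad(z\to-\infty),\qquad
\varphi=be^{-\nu z}+O(e^{-2\nu z})\quad(z\to+\infty), \tag{6}
$$

with the corresponding expansions for $\varphi'$. Set

$$p=e^{cz}\varphi'^2,\qquad A=\frac{ab\nu(\mu+\nu)}{\int_{\mathbb R}p},\qquad
\Phi(z,t)=\sum_{j=0}^n\varphi\Big(z+\frac1\mu\log\frac{(\mu At)^j}{j!}\Big).$$

**Theorem 4.** *Let $u$ be the bounded solution of (5) with a continuous initial value satisfying*

$$\alpha-2\pi<u_0<2\pi(n+1)+\alpha,\qquad u_0(-\infty)=2\pi(n+1),\qquad u_0(+\infty)=0.$$

*Then there is $x_0\in\mathbb R$ such that $\sup_x|u(x,t)-\Phi(x-ct-x_0,t)|\to0$. In particular, any points $\xi_j(t)$ with $u(\xi_j(t),t)=(2j+1)\pi$ satisfy*

$$\xi_{j-1}(t)-\xi_j(t)=\frac1\mu\log\frac{\mu At}{j}+o(1),\qquad 1\le j\le n.$$

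No initial separation is required. Convergence to a stack of fronts with diverging distances, without this law, is due to Poláčik [P] and Risler [R]. We do not use their results.

We work in the frame $z=x-ct$, where (5) reads

$$\mathcal N[u]:=u_t-u_{zz}-cu_z-f(u)=0.$$

Constants $C$ depend only on $f$ and $n$. Put $\sigma=\min(1/2,c/\mu)$ and $[x]=\operatorname{dist}(x,2\pi\mathbb Z)$.

A *train* is a solution $\eta_0,\dots,\eta_n$ of

$$\eta_0'=0,\qquad \eta_j'=-Aq_j,\qquad q_j=e^{-\mu(\eta_{j-1}-\eta_j)}\quad(1\le j\le n),$$

for which $q=\max_jq_j$ is initially at most a small constant $q_*$. For a function $g$ of $z$, write $g_j=g(z-\eta_j(t))$, and put $S=\sum_{j=0}^n\varphi_j$.

The quantities $\mu(\eta_{j-1}-\eta_j)$ solve (1) with $r=0$ in the time $\mu At$. Thus Theorem 1, with $\theta=1$, gives for small $q_*$

$$
q\le Cq(0)<1,\qquad q\to0,\qquad \int_0^\infty q^{1+\sigma}\le Cq(0)^\sigma,\qquad
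\|S(\cdot,t)-\Phi(\cdot-\eta_0,t)\|_\infty\to0. \tag{7}
$$

The last statement is unaffected if the train starts at a later time.

**Lemma 5.** *For every train there is a smooth function $U$ with*

$$|U-S|+|U_z-S_z|\le Cq,\qquad |\mathcal N[U]|\le C_1q^{1+\sigma},$$

*where $C_1$ depends only on $f$ and $n$.*

*Proof.* Let $L=\partial_z^2+c\partial_z+f'(\varphi)$, and define

$$\chi(z)=\varphi'(z)\int_0^z\frac1{p(s)}\Big(\int_{-\infty}^sp\Big)ds,\qquad \psi=ae^{\mu z}+A\chi.$$

The identity $L(\varphi'g)=\varphi'(pg')'/p$ gives $L\chi=\varphi'$. Hence

$$L\psi=A\varphi'+h,\qquad h=a\big(f'(\varphi)-f'(0)\big)e^{\mu z}.$$

By (6), $\chi=O(|z|e^{\mu z})$ at $-\infty$. At $+\infty$ we have $p=b^2\nu^2e^{-(\mu+\nu)z}(1+O(e^{-\nu z}))$, so the choice of $A$ gives $A\chi=-ae^{\mu z}+O(e^{-cz})$. Therefore $|\psi|\le Ce^{-\sigma\mu|z|}$. Since $\psi$ and $\psi''+c\psi'$ are bounded, so is $\psi'$.

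Put $U=S+\sum_{j=1}^nq_j\psi_j$. The first estimate is then clear. Using $q_j'=O(q^2)$ and Taylor's formula, we find

$$
-\mathcal N[U]=\Big(f(S)-\sum_{j=0}^nf(\varphi_j)+\sum_{j=1}^nq_jh_j\Big)
+\sum_{j=1}^nq_j\big(f'(S)-f'(\varphi_j)\big)\psi_j+O(q^2). \tag{8}
$$

The last sum is $O(q^{1+\sigma})$, because

$$|f'(S)-f'(\varphi_j)|\,|\psi_j|\le C\sum_{i\ne j}e^{-\sigma\mu|z-\eta_i|}e^{-\sigma\mu|z-\eta_j|}\le Cq^\sigma.$$

For the first bracket, set $I(x,y)=f(x+y)-f(x)-f(y)$ and $Y_j=\sum_{i<j}(\varphi_i-2\pi)$. By periodicity and telescoping, the bracket equals

$$\sum_{j=1}^n\big(I(\varphi_j,Y_j)+q_jh_j\big).$$

Since $I(x,0)=0$ and $|I_y|+|I_{yy}|\le C[x]$, we have

$$\big|I(x,y)-(f'(x)-f'(0))y\big|\le C[x]\min(|y|,y^2)\le C[x]\,|y|^{1+\sigma}.$$

Fix $j$ and put $w=e^{\mu(z-\eta_{j-1})}=q_je^{\mu(z-\eta_j)}$. By (6), on the whole line,

$$|Y_j|\le Cw,\qquad |Y_j+aw|\le C(w^{1+\sigma}+qw).$$

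It follows that

$$|I(\varphi_j,Y_j)+q_jh_j|\le C[\varphi_j](w^{1+\sigma}+qw)\le Cq^{1+\sigma}.$$

The last inequality holds because $[\varphi(z)]e^{sz}$ is bounded for $0\le s\le\nu$, and $(1+\sigma)\mu\le\nu$. This bounds (8). ∎

The residual is integrable in time, so barriers of the type introduced in [FM] can absorb it.

**Lemma 6.** *There is $\rho_*>0$ such that the following holds for sufficiently small $q_*$. Suppose that a bounded solution $u$ and a train satisfy*

$$S(z+\ell,0)-\rho_0\le u(z,0)\le S(z-\ell,0)+\rho_0,$$

*where $\ell\ge0$ and $0\le\rho_0\le\rho_*$. Put $\ell'=\ell+C(\rho_0+q(0)^\sigma)$. Then, uniformly in $z$ as $t\to\infty$,*

$$S(z+\ell',t)-o(1)\le u(z,t)\le S(z-\ell',t)+o(1). \tag{9}$$

*Proof.* Choose $\beta,\rho_*>0$ with $f'\le-2\beta$ on $[-4\rho_*,4\rho_*]$. We have $S_z<0$ everywhere. Where $[S]\ge\rho_*$, some $[\varphi_j]$ is at least $\rho_*/(n+1)$, so $-S_z$ is bounded below by a positive constant. Hence there is a constant $M$ such that $-MS_z-f'(v)\ge2\beta$ whenever $|v-S|\le3\rho_*$. For small $q_*$, Lemma 5 then gives

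$$-MU_z-f'(v)\ge\beta\qquad\text{whenever }|v-U|\le2\rho_*. \tag{10}$$

Define $\rho(t)$ and $s(t)$ by

$$\rho'+\beta\rho=C_1q^{1+\sigma},\qquad \rho(0)=\rho_0+\|(U-S)(\cdot,0)\|_\infty,\qquad s=\ell+M\int_0^t\rho.$$

By (7), for small $q_*$ we have $0\le\rho\le2\rho_*$, $\rho\to0$ and $s\le\ell'$. For $U^\pm=U(z\mp s,t)\pm\rho$, the mean value theorem and (10) give

$$\pm\mathcal N[U^\pm]\ge-C_1q^{1+\sigma}+\rho'+\beta\rho=0.$$

The comparison principle yields $U^-\le u\le U^+$. Since $S$ decreases in $z$, (9) follows. ∎

*Proof of Theorem 4.* Comparison with spatially constant solutions shows that, at some time,

$$-\rho_*/2\le u\le2\pi(n+1)+\rho_*/2.$$

The limits of $u$ at $\pm\infty$ are preserved, since they are zeros of $f$. Start any train with $\eta_0=0$ at this time. Lemma 6 applies with a large $\ell$, so (9) holds.

By parabolic estimates, there is a sequence $t_k\to\infty$ along which each of the functions

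$$u(z+\eta_j(t_k),t_k+t)-2\pi j,\qquad 0\le j\le n,$$

converges locally uniformly to a solution $v_j(z,t)$. The gaps of the train diverge and $\eta_j'\to0$, so (9) gives $\varphi(z+\ell')\le v_j\le\varphi(z-\ell')$. By the Fife–McLeod theorem, $v_j(\cdot,t)\to\varphi(\cdot-x_j)$ uniformly, for some $|x_j|\le\ell'$.

Let $0<\gamma\le\rho_*$. Choose $\tau$ such that $\|v_j(\cdot,\tau)-\varphi(\cdot-x_j)\|_\infty<\gamma/2$ for all $j$. We claim that, for large $k$,

$$\Big\|u(\cdot,t_k+\tau)-\sum_{j=0}^n\varphi(\cdot-\eta_j(t_k)-x_j)\Big\|_\infty\le\gamma.$$

Indeed, up to $o(1)$, both functions lie between $S(\cdot+\ell',t_k)$ and $S(\cdot-\ell',t_k)$. For a large fixed $R$, these bounds differ by less than $\gamma/2$ at distance more than $R$ from all $\eta_j(t_k)$. Within distance $R$, the claim follows from the locally uniform convergence.

Start a new train at time $t_k+\tau$ from the positions $\eta_j(t_k)+x_j$. For large $k$, it initially satisfies $q\le q_*$ and $q^\sigma\le\gamma$. Its leading position is $x_0$. Lemma 6 with $\ell=0$, together with (7), gives

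$$\limsup_{t\to\infty}\|u(\cdot,t)-\Phi(\cdot-x_0,t)\|_\infty\le C\gamma.$$

Since $x_0$ does not depend on $\gamma$, the convergence follows. Finally, $\varphi$ is strictly decreasing with $\varphi(0)=\pi$, and the fronts in $\Phi$ separate. Therefore

$$\xi_j(t)=ct+x_0-\frac1\mu\log\frac{(\mu At)^j}{j!}+o(1).$$

Subtracting consecutive positions completes the proof. ∎
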